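# Preconditioners for problems of negative order that are uniform in the mesh and in the polynomial degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a preconditioner for operators of order $-2s$ discretized by continuous or discontinuous piecewise polynomials. Its condition number bound is independent of both the mesh and the polynomial degrees. The mesh may be any conforming shape-regular simplicial mesh. Neither a refinement hierarchy nor an operator of opposite order is needed, and the cost of an application is linear in the number of cells. The result holds for $0\le s\le1$ on piecewise smooth Lipschitz manifolds, which includes the $hp$ boundary element method for the single layer operator on open and closed surfaces. On polytopal domains it holds for every $s\ge0$, provided the degrees are at least $\lceil s\rceil-1$, or $\lceil s\rceil$ for continuous elements.

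## 1. Known results and what is new

Stevenson and van Venetië [1] constructed uniform preconditioners for operators of order $-2s$, $0\le s\le1$, discretized by piecewise polynomials of a *fixed* degree on shape-regular meshes. The cost is linear, apart from one application of a discretized operator of order $+2s$, which has to be supplied. The best results we know of are the following.

**Linear cost.** In [2] the same authors gave an opposite-order operator of linear cost, for $0\le s\le1$, fixed degree, and meshes generated by newest vertex bisection. Führer [3] obtained optimal multilevel preconditioners for $0<s<1$, again on refinement hierarchies. See also [4] for $s=\frac12$, [5] for $s=1$, and [6] for nested quasi-uniform meshes.

**Dependence on the degree $p$, negative order.** For weakly singular equations, Tran and Stephan [7] and Heuer [8] proved condition number bounds that grow polylogarithmically in $p$. On curves, the single layer equation can be reduced to the hypersingular one, for which a $p$-independent bound is known [9]. We know of no $p$-independent bound for the single layer operator on triangulated surfaces.

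**Dependence on the degree, positive order.** Bounds independent of $p$ are known for second order problems [10, 14], for the hypersingular operator [11, 12], and for the two-dimensional fractional Laplacian [13].

Theorem 1 below improves on these results in three respects at once.

1. **Degree robustness.** The condition number is bounded independently of the degrees, in every dimension. For discontinuous elements the degree may vary arbitrarily from cell to cell.
2. **Linear cost on arbitrary shape-regular meshes.** No hierarchy is assumed. For $0<s<1$ this removes the refinement hypothesis of [2, 3], already for piecewise constants.
3. **All negative orders on domains**, subject to the minimal degree stated in the abstract.

The main new tool is Lemma 5. It says that the error made by truncating $\chi v$ to the degree of the polynomial $v$ is controlled by a negative norm of $v$, with the right power of the degree.

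Several ideas are borrowed. Vertex patch solves are used as in [10, 11]. Estimates for the top layers of orthogonal polynomials were used by Li and Zheng [14] for degree reduction on triangles, and Lemma 2 extends two of their estimates to all dimensions. Our coarse form is a discrete version of the description of Besov norms by local oscillations [15]. Auxiliary trees for unstructured meshes appear in [16] for second order problems.

## 2. The main theorem

### 2.1 Setting

Let $\Gamma\subset\mathbb R^D$ be compact and connected, and of one of two kinds.

* **(D)** $\Gamma$ is a Lipschitz polytope of dimension $d=D$, and $s\ge0$.
* **(M)** $\Gamma$ is a $d$-dimensional Lipschitz manifold, with or without boundary, and $0\le s\le1$. As in [1, §3.2], it consists of finitely many images of polytopes under smooth regular parametrizations.

After scaling, $\Gamma\subset[0,1)^D$ and $\operatorname{diam}\Gamma\le1$.

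Let $\mathcal T$ be a conforming mesh of closed cells $T=\Phi_T(\hat T)$, where $\hat T$ is a reference simplex. In case (D), $\Phi_T$ is affine. In case (M), it is an affine map followed by one of the parametrizations, and the cell maps agree on common faces up to an affine change of variables. The simplices are uniformly shape regular. Touching cells have comparable diameters $h_T$, which is automatic for $d\ge2$. We write $\hat v_T=v\circ\Phi_T$.

Let $\gamma\subset\partial\Gamma$ be a fixed, possibly empty set that is a union of closed $(d-1)$-faces of the mesh. Put $k=\max\{1,\lceil s\rceil\}$ and
$$
W^0=L^2(\Gamma),\qquad W^k=\{u\in H^k(\Gamma):\ \partial^\alpha u=0\text{ on }\gamma\text{ for }|\alpha|<k\}.
$$
For $0<s<k$ let $W^s=[W^0,W^k]_{s/k,2}$. For $s\le1$ these are the spaces of [1]. The norms of $W^t$ and of its dual are $\|\cdot\|_t$ and $\|\cdot\|_{-t}$. The norm and inner product of $L^2(U)$ are $\|\cdot\|_U$ and $\langle\cdot,\cdot\rangle_U$, and $\langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_\Gamma$.

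Let $\mathbb P_n$ denote the polynomials of degree at most $n$, with $\mathbb P_n=\{0\}$ for $n<0$. The trial space $V$, normed by $\|\cdot\|_{-s}$, is one of the following.

* **(dG)** All $v$ with $\hat v_T\in\mathbb P_{p_T}$ for each $T$. The degrees $p_T\ge k-1$ are arbitrary. In this case set $\delta=0$.
* **(cG)** All continuous $v$ with $\hat v_T\in\mathbb P_{p_T}$ for each $T$. Here $p_T\ge k$, and $|p_T-p_{T'}|\le\delta$ for touching cells.

Let $a$ be a symmetric bilinear form on $V$ with
$$
a(v,v)\simeq\|v\|_{-s}^2. \tag{1}
$$
The main example is the symmetric part of the coercive operator to be preconditioned.

Constants in $\lesssim$ and $\simeq$ may depend on $\Gamma$ and its parametrizations, on $\gamma$, $s$ and $\delta$, on the mesh regularity constants above, and on the constants in (1). **They do not otherwise depend on $\mathcal T$ or on the degrees.**

### 2.2 The preconditioner

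For a vertex $\nu$, let $\omega_\nu$ be the union of the cells containing $\nu$, let $h_\nu=\operatorname{diam}\omega_\nu$, and let $\lambda_\nu$ be the hat function. Let $V(\omega_\nu)$ be the space of functions in $V$ that vanish outside $\omega_\nu$.

Let $\mathcal P$ be the polynomials of degree less than $k$ on $\mathbb R^D$. For $s\le1$ these are the constants. For closed $U\subset\Gamma$ put
$$
\mathcal P(U)=\begin{cases}\mathcal P,&U\cap\gamma=\emptyset,\\ \{0\},&\text{otherwise,}\end{cases}
\qquad\qquad \mathcal P_\nu=\mathcal P(\omega_\nu).
$$

**Local spaces.** Define
$$
V_\nu=\{v\in V(\omega_\nu):\ \langle v,q\rangle=0\text{ for all }q\in\mathcal P_\nu\}.
$$

**Local averages.** Let $w_\nu=1_{\omega_\nu}$ in case (dG) and $w_\nu=\lambda_\nu$ in case (cG). The minimal degree assumptions give $w_\nu\mathcal P\subset V(\omega_\nu)$. For $f\in V'$ define $F(f)=(F_\nu)_\nu\in\prod_\nu\mathcal P_\nu$ by
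$$
\langle F_\nu,w_\nu q\rangle=f(w_\nu q)\qquad(q\in\mathcal P_\nu). \tag{2}
$$

**The tree.** For a half-open dyadic cube $Q\subset[0,1)^D$ of side $\ell_Q$, let
$$
N_Q=\{\text{vertices }\nu\in Q:\ h_\nu\le\ell_Q\}.
$$
The cubes with $N_Q\neq\emptyset$ form a tree $\mathcal Q$. Let $N_Q^+$ be the union of the sets $N_{Q'}$ over the at most $3^D$ cubes $Q'$ of side $\ell_Q$ whose closures meet that of $Q$. Put $U_Q=\bigcup_{\nu\in N_Q^+}\omega_\nu$.

**The coarse form.** For $F\in\prod_\nu\mathcal P_\nu$ set
$$
d_T(F)^2=\sum_{\nu,\mu\in T}\|F_\nu-F_\mu\|_T^2,\qquad
o_Q(F)^2=\min_{q\in\mathcal P(U_Q)}\sum_{\nu\in N_Q^+}\|F_\nu-q\|_{\omega_\nu}^2 .
$$
Let $b$ be the symmetric bilinear form with
$$
b(F,F)=\sum_\nu\|F_\nu\|_{\omega_\nu}^2+\sum_{T\in\mathcal T}h_T^{-2s}d_T(F)^2+\sum_{Q\in\mathcal Q}\ell_Q^{-2s}o_Q(F)^2. \tag{3}
$$
*The last sum is omitted if $s$ is an integer.*

Finally, define the symmetric operator $G:V'\to V$ by
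$$
g(Gf)=b\big(F(f),F(g)\big)+\sum_\nu g(y_\nu)\qquad(f,g\in V'),
$$
where $y_\nu\in V_\nu$ solves $a(y_\nu,v)=f(v)$ for all $v\in V_\nu$.

For the single layer operator on a closed surface, $F_\nu$ is a patch average of the residual and $o_Q^2$ is a weighted variance of these averages. Each $y_\nu$ is computed from a patch block of the Galerkin matrix with a mean-zero constraint.

**Theorem 1.** *In each of the cases (D), (M) and (dG), (cG), the following hold.*

**(a)** *For all $f\in V'$,*
$$
f(Gf)\simeq\|f\|_{V'}^2=\sup_{0\ne v\in V}\frac{f(v)^2}{\|v\|_{-s}^2}.
$$
*Hence, for every isomorphism $A:V\to V'$, the condition number of $GA$ is at most $C\|A\|\,\|A^{-1}\|$, with $C$ independent of the mesh and of the degrees.*

**(b)** *In a standard local basis, once the tree and the local inverses are stored, $G$ can be applied in $O\big(\sum_T(p_T+1)^{2d}\big)$ operations.*

**(c)** *If the degrees are bounded, the form $a$ on $V_\nu$ may be replaced by $h_\nu^{2s}\langle\cdot,\cdot\rangle$. Then (a) holds with constants depending also on the maximal degree, $G$ uses no entries of any integral operator, and the cost is $O(\#\mathcal T)$.*

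The count in (b) is proportional to the number of entries in the cellwise diagonal blocks of the Galerkin matrix.

## 3. Polynomials on the reference simplex

In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\hat T)$, and the barycentre of $\hat T$ is the origin. Let $\Pi_n$ be the orthogonal projection onto $\mathbb P_n$. Put $\pi_n=\Pi_n-\Pi_{n-1}$ and $\mathcal H_n=\operatorname{ran}\pi_n$.

Let $X^0=L^2(\hat T)$, $X^k=H_0^k(\hat T)$, and $X^s=[X^0,X^k]_{s/k,2}$ for $0<s<k$. The norm of $(X^s)'$ is denoted by $\|\cdot\|_*$.

We use the classical Jackson estimates
$$
\|u-\Pi_nu\|\lesssim(n+1)^{-k}\|u\|_{H^k(\hat T)},\qquad
\inf_{q\in\mathbb P_n}\|u-q\|_{L^\infty(\hat T)}\le C_M(n+1)^{-M}\|u\|_{C^M(\hat T)}. \tag{4}
$$

We also use the regularized Poincaré operator of Costabel and McIntosh [17]. It is a linear right inverse of the divergence that maps $\mathbb P_n$ into $\mathbb P_{n+1}^d$ and is bounded $H^\sigma(\hat T)\to H^{\sigma+1}(\hat T)^d$ for every real $\sigma$. Applying it $k$ times, componentwise, gives linear operators $S_\alpha$ with
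$$
v=\sum_{|\alpha|=k}\partial^\alpha S_\alpha v,\qquad S_\alpha\mathbb P_n\subset\mathbb P_{n+k}. \tag{5}
$$
Each $S_\alpha$ is bounded $(X^k)'=H^{-k}(\hat T)\to L^2(\hat T)$ and $L^2(\hat T)\to H^k(\hat T)$.

**Lemma 2.** *For a fixed affine vector field $Y$ and $0\le j<m$, we have $\|\pi_j(Y\cdot\nabla)\pi_m\|\lesssim m$.*

*Proof.* Let $\mathbf n$ be the outer normal. For $q\in\mathcal H_m$, the polynomial $x\cdot\nabla q-mq$ lies in $\mathbb P_{m-1}$ and is therefore orthogonal to $q$. The divergence theorem gives
$$
\int_{\partial\hat T}q^2\,x\cdot\mathbf n=(d+2m)\|q\|^2 .
$$
Since $x\cdot\mathbf n\gtrsim1$, we get $\|q\|_{L^2(\partial\hat T)}^2\lesssim(m+1)\|q\|^2$.

For $r\in\mathcal H_j$, the polynomial $\operatorname{div}(rY)\in\mathbb P_j$ is orthogonal to $q$. Hence
$$
|(Y\cdot\nabla q,r)|=\Big|\int_{\partial\hat T}qr\,Y\cdot\mathbf n\Big|\lesssim m\|q\|\|r\|.\qquad\square
$$

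The usual inverse inequality on $\mathbb P_p$ costs a factor $p^{2s}$. On the top layers it costs only $p^s$.

**Lemma 3.** *For $v\in\mathbb P_p$ and $m\ge1$,*
$$
\|v-\Pi_{p-m}v\|\lesssim m^{2k}(p+1)^s\|v\|_* .
$$

*Proof.* We may assume $m\le p+1$. For $\sigma\in\mathbb P_n$ we have
$$
(I-\Pi_{n-1-m})\partial_i\sigma=(I-\Pi_{n-1-m})\partial_i(I-\Pi_{n-m})\sigma .
$$
With respect to the layers $\mathcal H_j$, the operator on the right has at most $m\times m$ blocks. Each is zero or has norm $\lesssim n$, by Lemma 2. Thus
$$
\|(I-\Pi_{n-1-m})\partial_i\sigma\|\lesssim mn\,\|(I-\Pi_{n-m})\sigma\|.
$$
Using this $k$ times in (5), we obtain, with $j=p+k-m\ge0$,
$$
\|v-\Pi_{p-m}v\|\lesssim m^k(p+1)^k\sum_{|\alpha|=k}\|(I-\Pi_j)S_\alpha v\|.
$$
As a map into $L^2(\hat T)$, the operator $(I-\Pi_j)S_\alpha$ has norm $\lesssim1$ on $(X^k)'$. By (4) it has norm $\lesssim(j+1)^{-k}$ on $L^2(\hat T)$. By duality and interpolation its norm on $(X^s)'$ is $\lesssim(j+1)^{s-k}$. Since $j+1\ge p+2-m\ge(p+1)/m$, the claim follows. $\square$

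For continuous elements we need a projection that respects traces. For $n\ge1$, let $I_n:C(\hat T)\to\mathbb P_n$ be the canonical interpolant (see [18]). It matches vertex values and satisfies
$$
\int_E(u-I_nu)\,q=0\qquad\big(q\in\mathbb P_{n-1-\dim E}(E)\big)
$$
on every subsimplex $E$ of positive dimension, including $\hat T$. The trace of $I_nu$ on a subsimplex depends only on the trace of $u$ there. Moreover $I_nI_m=I_{\min(m,n)}$. So for $n\ge2$,
$$
\Delta_n=I_n-I_{n-1}
$$
is a projection onto $\mathbb P_n\cap\ker I_{n-1}$ that vanishes on $\mathbb P_{n-1}$. Its range is orthogonal to $\mathbb P_{n-d-2}$.

**Lemma 4.** *There is $\beta=\beta(d)$ such that $\|I_pw\|\lesssim(m+1)^\beta\|w\|$ for all $p\ge1$, $m\ge0$ and $w\in\mathbb P_{p+m}$.*

*Proof.* We show that the $\Delta_n$ are spectral projections of a differential operator, and then use its spectral gaps.

*Step 1: the operator.* Let $x_0,\dots,x_d$ be the vertices of $\hat T$, let $\lambda_i$ be the barycentric coordinates, and put $\partial_{ij}=(x_i-x_j)\cdot\nabla$. Consider the classical Wright–Fisher and Legendre operators
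$$
L=\sum_{i<j}\lambda_i\lambda_j\partial_{ij}^2,\qquad
L_0=\sum_{i<j}\partial_{ij}\big(\lambda_i\lambda_j\partial_{ij}\,\cdot\,\big).
$$
We have $\partial_{ij}(\lambda_i\lambda_j)=\lambda_j-\lambda_i$ and $\sum_{i<j}(\lambda_j-\lambda_i)(x_i-x_j)=-(d+1)x$. Therefore
$$
L=L_0+(d+1)\,x\cdot\nabla. \tag{6}
$$
The fields $\lambda_i\lambda_j(x_i-x_j)$ are tangent to $\partial\hat T$, so $L_0$ is symmetric on polynomials. It preserves each $\mathbb P_n$, and hence each $\mathcal H_n$. The identity
$$
\sum_{i<j}\lambda_i\lambda_j\,(x_i-x_j)\otimes(x_i-x_j)=\sum_i\lambda_i\,x_i\otimes x_i-x\otimes x
$$
shows that $L+n(n-1)$ maps $\mathbb P_n$ into $\mathbb P_{n-1}$. Together with (6) and Lemma 2, this gives
$$
Lq=-l(l-1)q+\sum_{j<l}Z_{jl}q\quad(q\in\mathcal H_l),\qquad Z_{jl}:\mathcal H_l\to\mathcal H_j,\quad\|Z_{jl}\|\lesssim l. \tag{7}
$$

*Step 2: $L$ commutes with $I_n$ on polynomials.* Let $u$ be a polynomial with $I_nu=0$. Clearly $Lu$ vanishes at the vertices.

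Let $E$ be a subsimplex of dimension $e\ge1$ with barycentre $c_E$. Then $(Lu)|_E=L^E(u|_E)$, where $L^E$ is the same operator formed on $E$. For $q\in\mathbb P_{n-1-e}(E)$, formula (6) on $E$ gives
$$
\int_E(Lu)q=\int_Eu\,\Big(L_0^Eq-(e+1)\operatorname{div}_E\big((x-c_E)q\big)\Big)+(e+1)\int_{\partial E}uq\,(x-c_E)\cdot\mathbf n_E .
$$
The bracket lies in $\mathbb P_{n-1-e}(E)$, and $(x-c_E)\cdot\mathbf n_E$ is constant on each facet of $E$. So both integrals vanish, and $I_nLu=0$.

Since $L$ also preserves $\mathbb P_n$, it commutes with $I_n$. It follows that $L+n(n-1)$ maps $\operatorname{ran}\Delta_n$ into $\operatorname{ran}\Delta_n\cap\mathbb P_{n-1}=\{0\}$. Thus
$$
L\Delta_n=\Delta_nL=-n(n-1)\Delta_n. \tag{8}
$$

*Step 3: $\Delta_n$ on $\mathcal H_n$.* Fix $n\ge2$, and let $\alpha_l$ be the norm of $\Delta_n$ restricted to $\mathcal H_l$. For $q\in\mathcal H_n$ put $y_j=\pi_j\Delta_nq$. Then $y_n=q$, and $y_j=0$ for $j\le n-d-2$. By (7) and (8),
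$$
(n-j)(n+j-1)\,y_j=-\sum_{j<l\le n}Z_{jl}\,y_l\qquad(0\le j<n).
$$
The factor on the left is at least $n/2$, so $\|y_j\|\lesssim\sum_{l>j}\|y_l\|$. At most $d+1$ steps of this recursion are needed. Hence $\alpha_n\lesssim1$.

*Step 4: higher layers.* For $l>n$, apply $\Delta_n$ to (7) and use (8). This gives
$$
(l-n)(l+n-1)\,\Delta_nq=\sum_{n\le j<l}\Delta_nZ_{jl}q\qquad(q\in\mathcal H_l).
$$
So $\alpha_l\le\frac{C}{l-n}\sum_{n\le j<l}\alpha_j$ with $C=C(d)$. By induction,
$$
\sum_{j=n}^l\alpha_j\le\alpha_n\prod_{i=1}^{l-n}\Big(1+\frac Ci\Big)\lesssim(l-n+1)^C .
$$
The left side bounds the norm of $\Delta_n$ on $\mathbb P_l$. Since $w-I_pw=\sum_{n=p+1}^{p+m}\Delta_nw$, the lemma holds with $\beta=C+1$. $\square$

**Lemma 5 (truncation of products).** *There is $M=M(d,k)$ with the following property. Let $n\ge0$ and $p-\delta\le n\le p$. Let $J_n$ be $\Pi_n$, or $I_n$ if $n\ge1$. Then for smooth $\chi$ and $v\in\mathbb P_p$,*
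$$
\|\chi v-J_n(\chi v)\|\lesssim\|\chi\|_{C^M(\hat T)}\,(p+1)^s\|v\|_* .
$$

*Proof.* By (4) we can write $\chi=\sum_{m\ge0}\chi_m$ with $\chi_m\in\mathbb P_m$ and $\|\chi_m\|_{L^\infty}\lesssim(m+1)^{-M}\|\chi\|_{C^M}$.

The operator $J_n$ reproduces $\chi_m\Pi_{n-m}v\in\mathbb P_n$. The remainder $\chi_m(v-\Pi_{n-m}v)$ lies in $\mathbb P_{n+m+\delta}$. Lemmas 4 and 3 therefore give
$$
\begin{aligned}
\|(I-J_n)(\chi_mv)\|&\lesssim(m+1)^\beta\|\chi_m\|_{L^\infty}\|v-\Pi_{n-m}v\|\\
&\lesssim(m+1)^{\beta+2k-M}\|\chi\|_{C^M}(p+1)^s\|v\|_* .
\end{aligned}
$$
Take $M>\beta+2k+1$ and sum over $m$. This is permitted because the series for $\chi$ converges uniformly and $J_n$ is continuous on $C(\hat T)$. $\square$

## 4. Local estimates

### 4.1 Standard facts

Let $B(x,r)=\{y\in\Gamma:|x-y|\le r\}$, and let $\omega_\nu^+$ be the union of the cells that meet $\omega_\nu$. Put
$$
\operatorname{osc}(u,U)=\min_{q\in\mathcal P(U)}\|u-q\|_U .
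$$
We use the following standard facts, for $x\in\Gamma$ and $0<r\lesssim1$.

**(F1)** We have $|B(x,r)|\simeq r^d$, and the intrinsic and Euclidean distances on $\Gamma$ are comparable. Each $\omega_\nu^+$ consists of boundedly many cells of diameter $\simeq h_\nu$, and these sets have bounded overlap.

**(F2)** Let $U$ be a cell of diameter $\simeq r$ or a ball $B(x,r)$, and let $U'\supset U$ have diameter $\lesssim r$. Then $r^j|q|_{H^j(U')}\lesssim\|q\|_U$ for $q\in\mathcal P$ and $j\ge0$.

**(F3)** There is $\Lambda\ge1$ such that $\operatorname{osc}(u,B(x,r))\lesssim r^k|u|_{H^k(B(x,\Lambda r))}$ for $u\in W^k$.

**(F4)** For $u\in W^k$ there is $q\in\mathcal P_\nu$ with $\sum_{j\le k}h_\nu^{j-k}|u-q|_{H^j(\omega_\nu^+)}\lesssim|u|_{H^k(\omega_\nu^+)}$.

Facts (F3) and (F4) are the Poincaré and Friedrichs inequalities, applied $k$ times. For (F3) one works in Lipschitz charts, and for (F4) on the face-connected patch $\omega_\nu^+$, as in [19]. The Friedrichs inequality is available in the cases where $q=0$ is required. Indeed, if $B(x,r)$ meets $\gamma$, then $\gamma\cap B(x,2r)$ has $(d-1)$-measure $\gtrsim r^{d-1}$. If $\omega_\nu$ meets $\gamma$, then $\omega_\nu^+$ contains a whole face lying in $\gamma$.

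We also use that $\|u\|_k\simeq\|u\|_0+|u|_{H^k(\Gamma)}$, and that weighted $\ell^2$-sums of Hilbert couples interpolate term by term, uniformly in the weights and in the number of terms.

### 4.2 Cut-off functions

By (F1), $\lambda_\nu$ has Lipschitz constant $\lesssim h_\nu^{-1}$. The sets $\{\lambda_\nu\ge\frac1{d+1}\}$ cover $\Gamma$. Mollify the indicator functions of their $ch_\nu$-neighbourhoods in $\mathbb R^D$ at scale $ch_\nu$, with $c$ small, and divide by the sum. This gives smooth functions $\chi_\nu$ with
$$
\sum_\nu\chi_\nu=1\text{ on }\Gamma,\qquad \Gamma\cap\operatorname{supp}\chi_\nu\subset\{\lambda_\nu>0\},\qquad|\nabla^j\chi_\nu|\le C_jh_\nu^{-j}\text{ on }\Gamma .
$$
In particular $\|\chi_\nu\circ\Phi_T\|_{C^M(\hat T)}\lesssim1$.

Mollification also gives smooth $\eta_\nu$, equal to $1$ on $\omega_\nu$, with the same derivative bounds and with support in $\{\sum_{\mu\in\omega_\nu}\lambda_\mu>0\}\subset\omega_\nu^+$.

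If $\omega_\nu\cap\gamma=\emptyset$, both $\chi_\nu$ and $\eta_\nu$ vanish near $\gamma$. Hence $\chi_\nu\mathcal P_\nu$ and $\eta_\nu\mathcal P_\nu$ are always contained in $W^k$.

### 4.3 Local averages

Let $(q_i)$ be a basis of $\mathcal P_\nu$ that is orthonormal for the weight $w_\nu$, and put
$$
R_\nu u=\sum_i\langle u,w_\nu q_i\rangle\,q_i,\qquad Ru=(R_\nu u)_\nu .
$$
If $f=\langle u,\cdot\rangle$ on $V$, then $F(f)=Ru$ by (2).

The map $R_\nu$ reproduces $\mathcal P_\nu$, and $\|R_\nu u\|_{\omega_\nu}\lesssim\|u\|_{\omega_\nu}$ by equivalence of norms on $\mathcal P$. So (F2) and (F4) give
$$
\sum_{j\le t}h_\nu^{j-t}|u-R_\nu u|_{H^j(\omega_\nu^+)}\lesssim\|u\|_{H^t(\omega_\nu^+)}\qquad(u\in W^t,\ t\in\{0,k\}). \tag{9}
$$

**Lemma 6.** *For $u\in W^s$ and any family $(u_\nu)$ in $W^s$,*
$$
\sum_\nu\Big(h_\nu^{-2s}\|u-R_\nu u\|_{\omega_\nu}^2+\|\eta_\nu(u-R_\nu u)\|_s^2\Big)\lesssim\|u\|_s^2, \tag{10}
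$$
$$
\Big\|\sum_\nu\chi_\nu(u_\nu-R_\nu u_\nu)\Big\|_s^2\lesssim\sum_\nu\|u_\nu\|_s^2. \tag{11}
$$

*Proof.* With $0$ or $k$ in place of $s$, both estimates follow from (9), the Leibniz rule and bounded overlap. They are bounds for linear operators, so they interpolate. $\square$

## 5. A splitting that is stable uniformly in the degrees

Write $\tau_T=h_T/(p_T+1)$.

**Lemma 7.** *Each $v\in V$ can be written as $v=\sum_\nu z_\nu$ with $z_\nu\in V(\omega_\nu)$, such that the errors $e_\nu=\chi_\nu v-z_\nu$ satisfy*
$$
\sum_\nu\sum_{T\ni\nu}\tau_T^{2s}\|e_\nu\|_T^2\lesssim\|v\|_{-s}^2, \tag{12}
$$
$$
|\langle e_\nu,u\rangle_T|\lesssim(p_T+1)^{-k}\|e_\nu\|_T\big(\|u\|_T+h_T^k|u|_{H^k(T)}\big)\qquad(u\in H^k(T)). \tag{13}
$$

*Proof.* We let $\Pi_n$, $I_n$ and $\Delta_n$ act cell by cell through the maps $\Phi_T$. Then $I_n$ and $\Delta_n$ preserve continuity. We first construct $z_\nu$ such that, for every $T\ni\nu$,
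$$
\|e_\nu\circ\Phi_T\|_{\hat T}\lesssim(p_T+1)^s\|\hat v_T\|_*,\qquad e_\nu\circ\Phi_T\perp\mathbb P_{p_T-\delta-d-2}\ \text{ in }L^2(\hat T). \tag{14}
$$

*Case (dG).* Put $z_\nu=\Pi_{p_T}(\chi_\nu v)$ on each $T$. These functions sum to $v$, and (14) follows from Lemma 5.

*Case (cG).* Let $p_\nu=\min_{T\ni\nu}p_T$ and $z_\nu'=I_{p_\nu}(\chi_\nu v)\in V(\omega_\nu)$. By Lemma 5 and the definition of $I_{p_\nu}$, the functions $e_\nu'=\chi_\nu v-z_\nu'$ satisfy (14). It remains to distribute
$$
r=v-\sum_\nu z_\nu'=\sum_\nu e_\nu'\in V,
$$
which vanishes if the degree is uniform. Put
$$
z_\nu''=\sum_{n\ge2}I_n(\lambda_\nu\Delta_nr),\qquad z_\nu=z_\nu'+z_\nu''.
$$
On a cell $T$ let $m=\min_{\nu\in T}p_\nu\ge\max\{1,p_T-\delta\}$. Then $I_mr=0$ on $T$, so $\Delta_nr$ vanishes on $T$ unless $m<n\le p_T$. Hence $z_\nu''\in V(\omega_\nu)$, and $\sum_\nu z_\nu''=\sum_n\Delta_nr=r$.

At most $\delta$ values of $n$ contribute on $T$, and Lemma 4 gives $\|z_\nu''\|_T\lesssim\|r\|_T$. On the reference cell, $\lambda_\nu\Delta_nr$ is orthogonal to $\mathbb P_{n-d-3}$, and $I_n$ preserves this property. So $e_\nu=e_\nu'-z_\nu''$ satisfies (14).

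*Proof of (13).* Let $\mathcal J_T$ be the Jacobian of $\Phi_T$. Both $\mathcal J_T/|T|$ and its reciprocal are uniformly bounded in $C^k(\hat T)$. We have
$$
\langle e_\nu,u\rangle_T=\int_{\hat T}(e_\nu\circ\Phi_T)\,\hat u_T\,\mathcal J_T .
$$
By (14) we may subtract from $\hat u_T\mathcal J_T$ its projection onto $\mathbb P_{p_T-\delta-d-2}$. Then (4) and scaling give (13). If $p_T<\delta+d+2$, the Cauchy–Schwarz inequality suffices.

*Proof of (12).* Given functions $g_T$ on $\hat T$, define $u$ by $\hat u_T=|T|\,g_T/\mathcal J_T$. Scaling gives
$$
\|u\|_t^2\lesssim\sum_T|T|\,h_T^{-2t}\|g_T\|_{X^t}^2
$$
for $t=0$ and $t=k$, and hence for $t=s$. Since $\langle v,u\rangle=\sum_T|T|\int_{\hat T}\hat v_Tg_T$, duality yields
$$
\sum_T|T|\,h_T^{2s}\|\hat v_T\|_*^2\lesssim\|v\|_{-s}^2. \tag{15}
$$
Together with (14) this proves (12). $\square$

**Proposition 8.** *For each $v\in V$ there are $v_\nu\in V_\nu$ with*
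$$
\sum_\nu\|v_\nu\|_{-s}^2\lesssim\|v\|_{-s}^2, \tag{16}
$$
*such that for every $f\in V'$, with $F=F(f)$,*
$$
\Big|f(v)-\sum_\nu f(v_\nu)\Big|\lesssim\Big(\Big\|\sum_\nu\chi_\nu F_\nu\Big\|_s^2+\sum_Th_T^{-2s}d_T(F)^2\Big)^{1/2}\|v\|_{-s}. \tag{17}
$$

*Proof.* Take $z_\nu$ and $e_\nu$ from Lemma 7. With the basis $(q_i)$ of $\mathcal P_\nu$ from §4.3, set
$$
v_\nu=z_\nu-\sum_i\langle z_\nu,q_i\rangle\,w_\nu q_i\in V(\omega_\nu).
$$
Then for all $u\in L^2(\Gamma)$,
$$
\langle v_\nu,u\rangle=\langle z_\nu,u-R_\nu u\rangle=\langle v,\chi_\nu(u-R_\nu u)\rangle-\langle e_\nu,u-R_\nu u\rangle. \tag{18}
$$
Taking $u\in\mathcal P_\nu$ shows that $v_\nu\in V_\nu$.

For $T\ni\nu$, consider the functional $u\mapsto\langle e_\nu,u-R_\nu u\rangle_T$. By (9) and (13), its norm is $\lesssim\|e_\nu\|_T$ on $W^0$ and $\lesssim\tau_T^k\|e_\nu\|_T$ on $W^k$. Its norm on $W^s$ is therefore $\lesssim\tau_T^s\|e_\nu\|_T$. Now (18), (11) and (12) give
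$$
\sum_\nu\langle v_\nu,u_\nu\rangle\lesssim\|v\|_{-s}\Big(\sum_\nu\|u_\nu\|_s^2\Big)^{1/2}
$$
for every family $(u_\nu)$ in $W^s$. This is (16).

By (2), $F_\nu=\sum_if(w_\nu q_i)q_i$, so $f(z_\nu-v_\nu)=\langle z_\nu,F_\nu\rangle$. Choose a vertex $\mu(T)$ of each cell. Since $\sum_\nu e_\nu=0$,
$$
f(v)-\sum_\nu f(v_\nu)=\Big\langle v,\sum_\nu\chi_\nu F_\nu\Big\rangle-\sum_T\sum_{\nu\in T}\langle e_\nu,F_\nu-F_{\mu(T)}\rangle_T .
$$
The $k$-th derivatives of $F_\nu-F_{\mu(T)}$ vanish, and $s\le k$. So by (13) each term of the double sum is bounded by a multiple of $\tau_T^s\|e_\nu\|_T\cdot h_T^{-s}d_T(F)$. The Cauchy–Schwarz inequality and (12) give (17). $\square$

## 6. The coarse form

Define the mesh size function $h=\sum_\nu h_\nu\lambda_\nu$. Its gradient is uniformly bounded on each cell. By (F1) there are constants $C_0,C_1\ge1$ with
$$
C_0^{-1}h(y)\le h_\nu\le C_0h(y)\quad(y\in\omega_\nu),\qquad|h(x)-h(y)|\le C_1|x-y|. \tag{19}
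$$
Let $K(t,u)=\inf_{g\in W^k}(\|u-g\|_0+t\|g\|_k)$. For $0<s<k$,
$$
\|u\|_s^2\simeq\sum_{j\ge0}2^{2js}K(2^{-jk},u)^2. \tag{20}
$$

**Proposition 9.**

(i) *$b(Ru,Ru)\lesssim\|u\|_s^2$ for all $u\in W^s$.*

(ii) *$\|\sum_\nu\chi_\nu F_\nu\|_s^2\lesssim b(F,F)$ for all $F\in\prod_\nu\mathcal P_\nu$.*

*Proof of (i).* The first sum in (3) is $\lesssim\|u\|_0^2$. The second is controlled by (10), because
$$
\|R_\nu u-R_\mu u\|_T\le\|u-R_\nu u\|_T+\|u-R_\mu u\|_T .
$$
Now let $s$ be non-integer, and consider the seminorms
$$
O_j(u)=\Big(\sum_{Q\in\mathcal Q,\ \ell_Q=2^{-j}}o_Q(Ru)^2\Big)^{1/2}.
$$
For $\nu\in N_Q^+$, the map $R_\nu$ reproduces $\mathcal P(U_Q)$. Hence $o_Q(Ru)\lesssim\operatorname{osc}(u,U_Q)$.

Each $U_Q$ lies in a ball of radius $\simeq\ell_Q$ centred at a vertex in $Q$. On one level these balls have bounded overlap, also after dilation by $\Lambda$. Therefore $O_j(u)\lesssim\|u\|_0$, and (F3) gives $O_j(g)\lesssim2^{-jk}\|g\|_k$ for $g\in W^k$. It follows that $O_j(u)\lesssim K(2^{-jk},u)$, and (20) bounds the third sum.

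*Proof of (ii).* Let $u=\sum_\nu\chi_\nu F_\nu\in W^k$, and abbreviate $d_T=d_T(F)$ and $o_Q=o_Q(F)$. Clearly $\|u\|_0^2\lesssim\sum_\nu\|F_\nu\|_{\omega_\nu}^2$.

On a cell $T$ with vertex $\mu$ we have $u-F_\mu=\sum_{\nu\in T}\chi_\nu(F_\nu-F_\mu)$. By (F2),
$$
\|u-F_\mu\|_T+h_T^k|u|_{H^k(T)}\lesssim d_T. \tag{21}
$$
This settles the cases $s=0$ and $s=k$. Assume $0<s<k$.

*Step 1: a bound for $K$.* Let $0<\rho\le1$, let $\mathcal X$ be a maximal $\rho$-separated subset of $\Gamma$, and put $B_x=B(x,4\rho)$. We claim that
$$
K(\rho^k,u)^2\lesssim\rho^{2k}\|u\|_0^2+\sum_{x\in\mathcal X}\operatorname{osc}(u,B_x)^2. \tag{22}
$$
Take a smooth partition of unity $(\theta_x)_{x\in\mathcal X}$ on $\Gamma$, with $\theta_x$ supported in $B(x,2\rho)$ and $|\nabla^i\theta_x|\lesssim\rho^{-i}$ for $i\le k$. Let $q_x\in\mathcal P(B_x)$ attain $\operatorname{osc}(u,B_x)$, and put $g=\sum_x\theta_xq_x$. This function vanishes near $\gamma$, so $g\in W^k$. By bounded overlap,
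$$
\|g\|_0\lesssim\|u\|_0,\qquad\|u-g\|_0^2\lesssim\sum_x\operatorname{osc}(u,B_x)^2 .
$$
The balls $B(y,\rho)$, $y\in\mathcal X$, cover $\Gamma$. On such a ball, $g-q_y=\sum_{|x-y|\le3\rho}\theta_x(q_x-q_y)$, and $B(y,\rho)\subset B_x$ for these $x$. By (F2),
$$
\rho^k|g|_{H^k(B(y,\rho))}\lesssim\sum_{|x-y|\le3\rho}\|q_x-q_y\|_{B(y,\rho)}\lesssim\sum_{|x-y|\le3\rho}\operatorname{osc}(u,B_x).
$$
Squaring and summing over $y$ proves (22).

*Step 2: comparison with the tree.* Fix $\kappa=1/(8C_0)$ and $\varepsilon=\kappa/(8C_1\Lambda)$. For $\ell=2^{-j}$ we use (22) with $\rho=\varepsilon\ell$, and distinguish two kinds of points $x\in\mathcal X$.

Suppose first that $h(x)\le\kappa\ell$. By (19), every vertex $\nu$ of a cell that meets $B_x$ satisfies
$$
h_\nu\le C_0(\kappa\ell+4C_1\rho)\le\ell/4,\qquad|\nu-x|\le h_\nu+4\rho<\ell/2 .
$$
Let $Q$ be the cube of side $\ell$ that contains one of these vertices. Then $Q\in\mathcal Q$, and all of these vertices belong to $N_Q^+$. In particular $B_x\subset U_Q$, so $\mathcal P(U_Q)\subset\mathcal P(B_x)$. Using the polynomial that attains $o_Q$, and (21), we get
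$$
\operatorname{osc}(u,B_x)^2\lesssim o_Q^2+\sum_{T\cap B_x\ne\emptyset}d_T^2 .
$$
The cells involved have $h_T\le\ell$, and the points $x$ are $\varepsilon\ell$-separated. So each $Q$ and each $T$ occurs for boundedly many $x$.

Suppose next that $h(x)>\kappa\ell$. By (19), $h\ge\kappa\ell/2$ on $B(x,4\Lambda\rho)$, so all cells meeting this ball have $h_T\gtrsim\ell$. By (F3), bounded overlap and (21), the total contribution of these points to (22) is
$$
\lesssim\ell^{2k}\sum_{h_T\gtrsim\ell}|u|_{H^k(T)}^2\lesssim\sum_{h_T\gtrsim\ell}(\ell/h_T)^{2k}d_T^2 .
$$

*Step 3: summation.* Since $K(\ell^k,u)\le\varepsilon^{-k}K(\rho^k,u)$, we have shown that
$$
K(\ell^k,u)^2\lesssim\ell^{2k}\|u\|_0^2+\sum_{Q\in\mathcal Q,\ \ell_Q=\ell}o_Q^2+\sum_T\min\{1,(\ell/h_T)^{2k}\}\,d_T^2 .
$$
Multiply by $\ell^{-2s}$ and sum over $\ell=2^{-j}$, $j\ge0$. Because $0<s<k$,
$$
\sum_\ell\ell^{2k-2s}\lesssim1,\qquad\sum_\ell\ell^{-2s}\min\{1,(\ell/h_T)^{2k}\}\lesssim h_T^{-2s}.
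$$
By (20), this proves (ii). $\square$

## 7. Proof of Theorem 1

**(a)** By the definition of $G$ and by (1), with $F=F(f)$,
$$
f(Gf)\simeq b(F,F)+\sum_\nu\|f\|_{V_\nu'}^2. \tag{23}
$$

*Upper bound.* By the Hahn–Banach theorem and reflexivity, there is $u\in W^s$ with $f=\langle u,\cdot\rangle$ on $V$ and $\|u\|_s=\|f\|_{V'}$. Then $F=Ru$, so $b(F,F)\lesssim\|f\|_{V'}^2$ by Proposition 9(i).

For $v\in V_\nu$ we have $f(v)=\langle\eta_\nu(u-R_\nu u),v\rangle$. Hence $\|f\|_{V_\nu'}\le\|\eta_\nu(u-R_\nu u)\|_s$, and (10) bounds the sum in (23).

*Lower bound.* Let $v\in V$. Propositions 8 and 9(ii) give
$$
\begin{aligned}
|f(v)|&\lesssim b(F,F)^{1/2}\|v\|_{-s}+\sum_\nu\|f\|_{V_\nu'}\|v_\nu\|_{-s}\\
&\lesssim\Big(b(F,F)+\sum_\nu\|f\|_{V_\nu'}^2\Big)^{1/2}\|v\|_{-s}.
\end{aligned}
$$
By (23), $\|f\|_{V'}^2\lesssim f(Gf)$.

Since $G$ is symmetric, the two bounds give $\|G\|\lesssim1$ and $\|G^{-1}\|\lesssim1$. The condition number estimate follows.

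**(b)** We first show that $\#\mathcal Q\lesssim\#\mathcal T$, however strongly the mesh is graded. For $Q\in\mathcal Q$ choose $\nu\in N_Q$. By (19), $h\le(1+C_1)\ell_Q$ on $B(\nu,\ell_Q)$. These balls have measure $\simeq\ell_Q^d$ and bounded overlap on each level. Therefore
$$
\#\mathcal Q\lesssim\sum_{j\ge0}2^{jd}\,\big|\{h\le(1+C_1)2^{-j}\}\big|\lesssim\int_\Gamma h^{-d}\simeq\#\mathcal T .
$$

The first two sums in (3) give sparse matrices. Let $q_Q$ be the minimizer in $o_Q(F)$. The bilinear form of the third sum, evaluated at $F$ and $F'$, is
$$
\sum_\nu\Big\langle\sum_{Q\in\mathcal Q:\ \nu\in N_Q^+}\ell_Q^{-2s}(F_\nu-q_Q),\ F_\nu'\Big\rangle_{\omega_\nu}. \tag{24}
$$
Consider the summation map $\Sigma:(c_\nu)_\nu\mapsto\big(\sum_{\nu\in N_Q^+}c_\nu\big)_{Q\in\mathcal Q}$. The set $N_Q$ is the disjoint union of the sets $N_{Q'}$ of the children of $Q$ and of $\{\nu\in Q:\ell_Q/2<h_\nu\le\ell_Q\}$. Each vertex lies in exactly one set of the latter kind. So $\Sigma$ is applied by one upward sweep through the tree, followed by a sum over at most $3^D$ neighbours per cube. Its transpose is applied by reversing these steps. Both take $O(\#\mathcal T)$ operations.

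Applying $\Sigma$ to the moments $\langle F_\nu,x^\alpha\rangle_{\omega_\nu}$, $|\alpha|<k$, gives the right-hand sides of the normal equations for all $q_Q$. Their Gram matrices are obtained in the same way and have size at most $\dim\mathcal P$. The inner sums in (24) are then obtained by applying $\Sigma^\top$ to $(\ell_Q^{-2s})_Q$ and to the coefficients of $(\ell_Q^{-2s}q_Q)_Q$. Thus $b$ is applied in $O(\#\mathcal T)$ operations.

Finally, $n_\nu=\dim V(\omega_\nu)\lesssim\sum_{T\ni\nu}(p_T+1)^d$. The map $f\mapsto F(f)$ and its transpose cost $O(\sum_\nu n_\nu)$ operations. The stored local inverses cost $O(\sum_\nu n_\nu^2)=O(\sum_T(p_T+1)^{2d})$.

**(c)** For $v\in V_\nu$ we have $\langle v,u\rangle=\langle v,u-R_\nu u\rangle$, so (10) gives $\|v\|_{-s}\lesssim h_\nu^s\|v\|_0$. For bounded degrees, the converse follows from (15) and equivalence of norms on a fixed polynomial space. So (23), and with it the proof of (a), remains valid for the modified local forms. The cost bound is a special case of (b). $\blacksquare$

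## 8. Remarks

**The dependence on the degree in [1] is real.** Take $0<s\le1$, flat cells, and discontinuous elements of degree $p\ge1$. The subspace correction preconditioner of [1, §5.2.1] replaces $\|v\|_{-s}$ by $h_T^s\|v\|_T$ for mean-zero $v$ supported in a cell $T$. If $\hat v_T\in\mathcal H_1$, these quantities are comparable. If $\hat v_T\in\mathcal H_p$, then (4), duality and interpolation give $\|v\|_{-s}\lesssim(h_T/p)^s\|v\|_T$. The resulting condition number is therefore $\gtrsim p^{2s}$, whereas that of Theorem 1 is bounded.

**Scope.**

* The operation count concerns the application of $G$ in exact arithmetic. It excludes building the tree and the local inverses. The latter take $O(\sum_T(p_T+1)^{3d})$ operations once the local matrices are known.
* On curved panels we assume that integrals of basis functions are available, like the entries of the Galerkin matrix. We do not analyse quadrature errors.
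* For $s>1$ our proof needs the minimal degree of §2.1. It does not cover the extension to $1<s<\frac32$ for lowest order elements on domains, which a footnote in [1] mentions without proof.
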